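\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\mS}{\mathbb S}
\newcommand{\mH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Balls, width and brightness]{Asymptotic characterization of balls via width and brightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Convex Bodies, Mixed Volume, Constant Width, Constant Brightness, Nakajima's Problem, Wiener Chaos}
\subjclass[2020]{Primary 52A20, 52A23, 52A39; Secondary 60G15}

\begin{abstract}
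Nakajima's problem asks whether a convex body in $\R^n$, $n\geq 3$, of constant width and constant brightness must be a ball. It dates from 1926, and the answer is known only for $n=3$. We prove that the answer is affirmative in the limit of large dimension: if $K\subset\R^n$ has constant width and constant brightness, then some ball $B'$ of the same width satisfies
$$V_n(K\triangle B')\leq \eps_nV_n(B'),$$
where $\eps_n$ depends only on $n$ and tends to zero. Moreover, the brightness of $K$ is at least $1-\eps_n$ times that of $B'$. We also show that in every dimension the volume of $K$ is at least an absolute constant times the volume of $B'$. For bodies which only have constant width this ratio can be exponentially small.
\end{abstract}

\maketitle

\section{Introduction}

Saroglou, Soprunov and Zvavitch \cite{SSZ} proved that simplices are the only polytopes which satisfy the Bezout inequality for mixed volumes of \cite{SZ}. Langharst and Wang \cite{LW} have recently extended this to all convex bodies. Their first proof comes down to two functions of a direction $u\in\mS^{n-1}$: the length $\ell_K(u)$ of the longest chord of $K$ parallel to $u$, and the {\it brightness}
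$$b_K(u)=V_{n-1}(K|u^\bot)=nV([0,u],K[n-1]).$$
Here $V_k$ is the $k$-dimensional volume, $V$ is the mixed volume, and $K|u^\bot$ is the orthogonal projection of $K$ along $u$. An $n$-dimensional convex body is a simplex exactly when $\ell_Kb_K=nV_n(K)$ identically \cite[Theorem 1.2]{LW}.

Whether the same two functions single out the Euclidean ball is a much older question. The function $\ell_K$ is the radial function of $K+(-K)$, so it is constant if and only if $K$ has constant width. {\it Nakajima's problem} asks whether a convex body in $\R^n$, $n\geq3$, of constant width and constant brightness is a ball; see \cite[Problem A10]{CFG} and \cite[Chapter 3]{G}. Nakajima \cite{N} answered it affirmatively in 1926 for smooth bodies in $\R^3$, and Howard \cite{H} removed the smoothness assumption eighty years later. In higher dimensions Howard and Hug \cite{HH1,HH2} and Hug \cite{Hug} characterized the ball through projections of smaller dimension. For instance, a body of constant width whose $k$-dimensional projections have constant volume is a ball if $2\leq k<(n+1)/2$. These results do not reach the case $k=n-1$, and to our knowledge the original problem is open for every $n\geq4$.

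We show that the problem has an affirmative answer asymptotically. Let $B$ be the unit ball of $\R^n$ and $\kappa_n$ its volume, and let $\triangle$ denote the symmetric difference.

\begin{Th}\label{T:main}
For every $\eps>0$ there is $n_0$ with the following property. If $n\geq n_0$ and $K\subset\R^n$ is a convex body of constant width $2$ and constant brightness $b$, then
$$(1-\eps)\kappa_{n-1}\leq b\leq\kappa_{n-1}\quad\text{and}\quad V_n\big(K\triangle(B+p)\big)\leq\eps\kappa_n\ \text{ for some }p\in\R^n.$$
\end{Th}

Note that the theorem compares volumes and not their $n$-th roots. On this scale the balls $B$ and $(1+\frac1n)B$ are far apart. The theorem does not say that $K$ is exactly a ball, so it does not settle Nakajima's problem in any fixed dimension; see Remark~\ref{R:last}.

The first step of the proof is a bound valid in all dimensions.

\begin{Th}\label{T:const}
There is an absolute constant $c_0>0$ such that every convex body $K\subset\R^n$, $n\geq2$, of constant width $2$ and constant brightness $b$ satisfies $b\geq c_0\kappa_{n-1}$ and $V_n(K)\geq c_0\kappa_n$.
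\end{Th}

By contrast, Arman, Bondarenko, Nazarov, Prymak and Radchenko \cite{ABNPR} constructed bodies of constant width $2$ and volume at most $0.9^n\kappa_n$ for all large $n$.

We now describe the argument. Nakajima's proof uses an umbilic point and Howard's uses quasiconformal maps; both belong to the geometry of surfaces. We work instead with the map which sends a boundary point of $K$ to its normal, regarded as a transport between two measures on Gaussian space. We observe this transport through finitely many polynomials, chosen according to $K$, which become independent Gaussian variables as $n\to\infty$. In the limit, constant width yields an upper bound $G(t)\leq C$ for a symmetrized logarithmic Laplace transform $G$, while constant brightness shows that $G(t)/t$ is non-decreasing. Together they force $G$ to vanish. This means that the density of the surface area measure of $K$ is asymptotically uncorrelated with all polynomials of bounded degree, and the isoperimetric inequality then pins down the brightness.

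The probabilistic tools are known. The central limit theorem for our polynomials is due to Nualart and Peccati \cite{NP}, Peccati and Tudor \cite{PT}, and Nualart and Ortiz-Latorre \cite{NO}. The fact that they generate all polynomials is a qualitative form of the regularity lemma of De and Servedio \cite{DS}; see also Kane \cite{Ka}. We include proofs of the versions we need. The Pr\'ekopa--Leindler inequality is used as in Maurey \cite{M}.

\section{Preliminaries}

For the facts on convex bodies stated below we refer to \cite{Sch} and \cite{G}, and for Wiener chaos to \cite{NPb}. We write $\sigma$ for the uniform probability measure on $\mS^{n-1}$ and $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor. The letter $C$ denotes constants which do not depend on $n$ or $K$.

Let $K\subset\R^n$ have constant width $2$. We always place its Steiner point at the origin, which is then an interior point of $K$. On the sphere the support function of $K$ is
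$$h=1+f,$$
where $f$ is odd and orthogonal to the linear functions. Since $K+(-K)=2B$, the function $f$ is of class $C^{1,1}$. The operator $A=\nabla^2f+fI$ on $u^\bot$ is defined for almost every $u$, has eigenvalues in $[-1,1]$, and satisfies $A(-u)=-A(u)$. The surface area measure of $K$ equals $n\kappa_nD\,d\sigma$, where $D=\det(I+A)$. Put
$$\beta=\int D\,d\sigma,\qquad \rho=\frac D\beta-1,\qquad v=\frac{V_n(K)}{\kappa_n}.$$
Both $f$ and $\rho$ have mean zero, so
\begin{equation}\label{e:vol}
v=\int hD\,d\sigma=\beta\Big(1+\int f\rho\,d\sigma\Big).
\end{equation}
By Cauchy's formula the mean of $b_K$ is $\beta\kappa_{n-1}$, and $b_K\leq\kappa_{n-1}$ by the isodiametric inequality. By Jung's theorem $K$ lies in a ball of radius $\sqrt2$, and hence contains a ball of radius $2-\sqrt2>1/2$. With the isoperimetric inequality this gives
\begin{equation}\label{e:basic}
2^{1-n}\leq\beta\leq1,\qquad \beta/2\leq v\leq\beta^{n/(n-1)}.
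\end{equation}

We call a body of constant width $2$ {\it $\delta$-balanced} if
\begin{equation}\label{e:bal}
|D(u)+D(-u)-2\beta|\leq2\delta\beta\quad\text{for almost every }u.
\end{equation}
The cosine transform is injective on even measures, so $K$ has constant brightness if and only if it is $0$-balanced. In this case $b=\beta\kappa_{n-1}$.

Let $r$ be the radial function of $K$ and $w=\nabla\log r$ its logarithmic gradient on the sphere. For almost every $\theta$ the outer normal of $K$ at $r(\theta)\theta$ is
$$u(\theta)=\frac{\theta-w(\theta)}{\sqrt{1+|w(\theta)|^2}}.$$
The map $\theta\mapsto u(\theta)$ pushes $r^nd\sigma$ forward to $hD\,d\sigma$, as both measure volumes of cones with apex at the origin. Since $r(\theta)\theta=h(u)u+\nabla f(u)$ for $u=u(\theta)$, the tangent of the angle between $\theta$ and $u$ is
\begin{equation}\label{e:tan}
|w(\theta)|=|\nabla f(u)|/h(u).
\end{equation}

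Let $\gamma=\gamma_n$ be the standard Gaussian measure on $\R^n$; the norms $\|\cdot\|_p$ refer to it. The $d$-th Wiener chaos $\cH_d$ consists of the polynomials of degree at most $d$ which are orthogonal to all polynomials of degree less than $d$. Its elements are $q=I_d(T)$, where $T$ is a symmetric $d$-tensor, and $\|q\|_2^2=d!\,|T|^2$. They satisfy
\begin{equation}\label{e:ibp}
\int\la\nabla q,\nabla g\ra\,d\gamma=d\int qg\,d\gamma,\qquad g\in W^{1,2}(\gamma).
\end{equation}
Consequently, if $\Pi_d$ is the orthogonal projection onto the polynomials of degree at most $d$, then
\begin{equation}\label{e:tail}
\|g-\Pi_dg\|_2\leq d^{-1/2}\|\nabla g\|_2.
\end{equation}
By hypercontractivity, on polynomials of degree at most $d$ the norms $\|\cdot\|_p$, $2\leq p<\infty$, are equivalent with constants independent of $n$.

We also need two inequalities. The first is Gross's logarithmic Sobolev inequality \cite{Gr}: if $F>0$ and $\int F\,d\gamma\leq1$, then
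\begin{equation}\label{e:lsi}
\int F\log F\,d\gamma\leq\frac12\int|\nabla\log F|^2F\,d\gamma.
\end{equation}
The second is the Pr\'ekopa--Leindler inequality, written for $\gamma$. If non-negative Borel functions satisfy
$$g_1(x)g_2(x')\leq e^{|x-x'|^2/4}\,g_3\Big(\frac{x+x'}2\Big)^2\quad\text{for all }x,x',$$
then
\begin{equation}\label{e:PL}
\int g_1\,d\gamma\int g_2\,d\gamma\leq\Big(\int g_3\,d\gamma\Big)^2.
\end{equation}

\section{Proof of Theorem~\ref{T:const}}

For $n\leq3$ the theorem is contained in \eqref{e:basic}. For $n\geq4$ it follows from \eqref{e:basic} and the next proposition.

\begin{Prop}\label{P:apriori}
Let $n\geq4$ and let $K\subset\R^n$ be $\frac12$-balanced. Then $|\rho|\leq2$,
\begin{equation}\label{e:apriori}
\beta\geq e^{-66},\qquad\int|\nabla f|^2d\sigma\leq\frac Cn,\qquad\int f^2d\sigma\leq\frac C{n^2},
\end{equation}
and
\begin{equation}\label{e:corr}
0\leq-\log\beta\leq2n\Big|\int f\rho\,d\sigma\Big|.
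\end{equation}
\end{Prop}

\begin{proof}
By \eqref{e:bal} we have $0\leq D\leq3\beta$, so $|\rho|\leq2$. Write $c=-\log\beta$ and $\tau=\tr A$. At almost every point one of the two numbers $\det(I\pm A)$ is at least $\beta/2$. Since $\log(1+t)\leq t-t^2/4$ for $|t|\leq1$, we get $-c-\log2\leq|\tau|-|A|^2/4$. As $4|\tau|\leq4+\tau^2$, this implies
$$|A|^2-\tau^2\leq4c+7.$$
Bochner's formula on the sphere, which holds in integrated form for $f\in W^{2,2}$, gives
$$\int(|A|^2-\tau^2)\,d\sigma=(n-2)\int\big(|\nabla f|^2-(n-1)f^2\big)\,d\sigma.$$
The expansion of $f$ contains only spherical harmonics of degree at least $3$, so $\int|\nabla f|^2d\sigma\geq3(n+1)\int f^2d\sigma$. Thus the right side above is at least $\frac23(n-2)\int|\nabla f|^2d\sigma$, and
\begin{equation}\label{e:energy}
\int|\nabla f|^2d\sigma\leq\frac{3(4c+7)}n,\qquad\int f^2d\sigma\leq\frac{4c+7}{n^2}.
\end{equation}

On the other hand, $0\leq c/(n-1)\leq\log2$ by \eqref{e:basic}. Hence \eqref{e:vol} and \eqref{e:basic} yield
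$$\frac c{2(n-1)}\leq1-e^{-c/(n-1)}\leq-\int f\rho\,d\sigma,$$
which proves \eqref{e:corr}. Combining this with \eqref{e:energy} we find $c\leq4\sqrt{4c+7}$, so $c\leq66$. Now \eqref{e:apriori} follows from \eqref{e:energy}.
\end{proof}

For later use we transfer these estimates to Gaussian space. For $x\neq0$ and $\theta=x/|x|$ define
$$F(x)=r(\theta)^n,\qquad U(x)=|x|\,u(\theta),\qquad\zeta(x)=\nabla\log F(x)=\frac{n\,w(\theta)}{|x|}.$$
From now on $f,h,D,\rho$ are also extended to $\R^n\setminus\{0\}$ as functions homogeneous of degree zero. Then $\int F\,d\gamma=v\leq1$, and $U$ pushes $F\,d\gamma$ forward to $hD\,d\gamma$.

\begin{Lemma}\label{L:lift}
Let $K$ be as in Proposition~\ref{P:apriori}. Then:
\begin{enumerate}
\item $\int|\zeta|^2F\,d\gamma\leq C$ and $\int F\log F\,d\gamma\leq C$;
\item for almost every $x$,
$$|x-U(x)-\zeta(x)|\leq\Big|\frac{|x|^2}n-1\Big|\,|\zeta(x)|+\frac{|x|^3}{2n^2}|\zeta(x)|^2;$$
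\item whenever $|x-x'|^2<4|x||x'|$,
$$F(x)F(-x')\leq\Big(1-\frac{|x-x'|^2}{4|x||x'|}\Big)^{-n}.$$
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Along great circles $h\geq0$ and $h''\leq2$, and therefore $|\nabla f|^2\leq4h$ on the sphere. Use this bound where $h\leq1/2$. By \eqref{e:tan}, \eqref{e:apriori} and Chebyshev's inequality,
$$\int|w|^2r^nd\sigma=\int\frac{|\nabla f|^2}hD\,d\sigma\leq6\int|\nabla f|^2d\sigma+12\,\sigma\{f\leq-\tfrac12\}\leq\frac Cn.$$
Since $\int|x|^{-2}d\gamma=1/(n-2)$, the first bound follows. The second is then a consequence of \eqref{e:lsi}.

(2) We have $|\theta-w-u(\theta)|=\sqrt{1+|w|^2}-1\leq|w|^2/2$. Multiply by $|x|$ and substitute $w=|x|\zeta/n$.

(3) Let $\theta'=x'/|x'|$, $s=r(\theta)$ and $s'=r(-\theta')$. The points $s\theta$ and $-s'\theta'$ lie in $K$, which has diameter $2$. Hence
$$4\geq|s\theta+s'\theta'|^2\geq2ss'(1+\la\theta,\theta'\ra)=ss'(4-|\theta-\theta'|^2).$$
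It remains to note that $|x-x'|^2\geq|x||x'||\theta-\theta'|^2$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}

The proof is by contradiction and deals with sequences of bodies. Fix an infinite set of dimensions $n\geq4$ and a free ultrafilter on it. All limits in $n$, and the symbol $o(1)$, refer to this ultrafilter. In particular, every bounded sequence of numbers converges, and every bounded tight sequence of measures on $\R^m$ converges weakly. We usually omit the index $n$.

We begin with the polynomials. For a symmetric $d$-tensor $T$ and $1\leq k\leq d-1$, let $|T|_k$ be the maximum of $\la T,S\otimes S'\ra$ over unit tensors $S,S'$ of orders $k$ and $d-k$. The maximum is attained at symmetric $S,S'$. If $T\otimes_kT'$ denotes the contraction over $k$ indices, then
\begin{equation}\label{e:contr}
|T\otimes_kT'|\leq|T|_k\,|T'|.
\end{equation}
An $L^2$-bounded sequence $q=I_d(T)\in\cH_d$, $d\geq1$, is called {\it regular} if $|T|_k\to0$ for all $1\leq k\leq d-1$. For $d=1$ this is no restriction. A {\it regular system} is a finite list $q=(q_1,\dots,q_m)$ of regular sequences, of degrees $d_1,\dots,d_m$, such that $\int q_iq_j\,d\gamma\to\delta_{ij}$.

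\begin{Lemma}\label{L:regular}
Let $q$ be a regular system. Then the distribution of $q$ under $\gamma$ converges to $\gamma_m$. Furthermore, there are closed sets $\Omega\subset\R^n$ with $\gamma(\Omega)\to1$ such that for every fixed $L$, uniformly in $x\in\Omega$ and $|\xi|\leq L$,
\begin{gather*}
|x|^2=(1+o(1))n,\qquad\la\nabla q_i(x),\nabla q_j(x)\ra=d_j\delta_{ij}+o(1),\\
|\nabla q_j(x+\xi)-\nabla q_j(x)|=o(1).
\end{gather*}
\end{Lemma}

\begin{proof}
Write $q_j=I_{d_j}(T_j)$. By \eqref{e:ibp}, the mean of $\la\nabla q_i,\nabla q_j\ra$ tends to $d_j\delta_{ij}$. By the product formula, the kernels of its other chaos components are fixed multiples of the symmetrizations of $T_i\otimes_kT_j$, where $1\leq k\leq\min(d_i,d_j)$ and $k<\max(d_i,d_j)$. They tend to zero by \eqref{e:contr}. Thus $\la\nabla q_i,\nabla q_j\ra\to d_j\delta_{ij}$ in $L^2$.

Apply \eqref{e:ibp} to $q_j$ and $g=\psi(q)$ with $\psi\in C_c^\infty(\R^m)$. We see that $y_j\psi$ and $\partial_j\psi$ have the same integral against the limit distribution of $q$. This property characterizes $\gamma_m$.

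Next let $I_d(T)$ be one of the $q_j$, and let $2\leq l\leq d$. Regard its $l$-th derivative as an $n\times n^{l-1}$ matrix $M(x)$. The fourth power of the operator norm of $M$ is at most
$$\tr\big((MM^{\mathsf T})^2\big)=\sum_{a,a',\alpha,\alpha'}M_{a\alpha}M_{a'\alpha}M_{a'\alpha'}M_{a\alpha'}.$$
By Wick's formula, the mean of this sum is a fixed linear combination of complete contractions of four copies of $T$, in which no copy is contracted with itself. In each of them the first two copies share $k\geq l-1\geq1$ indices. Also $k\leq d-1$, because the first copy shares an index with the fourth. Counting the remaining indices shows that the last two copies share $k$ indices too. By the Cauchy--Schwarz inequality the contraction is at most $|T\otimes_kT|^2$ in absolute value, and so it tends to zero.

Let $\Xi(x)$ be the sum of all these operator norms, of the numbers $|\la\nabla q_i,\nabla q_j\ra-d_j\delta_{ij}|$, and of $\big||x|^2/n-1\big|$. Then $\|\Xi\|_1\to0$. The sets $\Omega=\{\Xi\leq\|\Xi\|_1^{1/2}\}$ have the required properties, by Markov's inequality and Taylor's formula.
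\end{proof}

\begin{Lemma}\label{L:generate}
Let $g$ be an $L^2$-bounded sequence of polynomials of bounded degree, and let $\eta>0$. Then there are a regular system $q$ and a polynomial $P$ on $\R^m$, independent of $n$, such that $\lim\|g-P(q)\|_2\leq\eta$.
\end{Lemma}

\begin{proof}
Let $\mH_d$ be the ultraproduct of the spaces $\cH_d$. This is the Hilbert space of bounded sequences, modulo null sequences, with the inner product $\lim\int gg'\,d\gamma$. Put $\mH_{\leq d}=\mH_0\oplus\dots\oplus\mH_d$. By hypercontractivity, multiplication is a continuous map $\mH_{\leq k}\times\mH_{\leq l}\to\mH_{\leq k+l}$. Let $\cP_d\subset\mH_{\leq d}$ be the closed span of $1$ and of the products of regular sequences whose degrees add up to at most $d$. We prove by induction that $\cP_d=\mH_{\leq d}$. This is clear for $d\leq1$.

Suppose that $g\in\mH_{\leq d}$ is orthogonal to $\cP_d$. Since $\cP_d\supset\mH_{\leq d-1}$, we may write $g=I_d(T)$. Let $1\leq k\leq d-1$, and for each $n$ choose symmetric unit tensors $S,S'$ which realize $|T|_k$. By induction and continuity of multiplication, $I_k(S)I_{d-k}(S')\in\cP_d$. Hence
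$$0=\lim\int I_d(T)I_k(S)I_{d-k}(S')\,d\gamma=d!\lim|T|_k.$$
So $g$ is regular. Then $g\in\cP_d$, and therefore $g=0$.

Thus any element of $\mH_{\leq d}$ is approximated by a polynomial in finitely many regular sequences. The regular sequences of a given degree form a linear space, so these can be taken orthonormal.
\end{proof}

Now let $K=K_n\subset\R^n$ be $\delta_n$-balanced bodies, where $\delta_n\leq1/2$ and $\delta_n\to0$. Put $\beta_*=\lim\beta$. By Proposition~\ref{P:apriori} we have $\beta_*>0$ and $\|h-1\|_2\to0$. By Lemma~\ref{L:lift}(1) the functions $F$ are uniformly integrable:
\begin{equation}\label{e:UI}
\sup_n\int(F-L)_+\,d\gamma\to0\quad\text{as }L\to\infty.
\end{equation}

Fix a regular system $q$ and the sets $\Omega$ of Lemma~\ref{L:regular}. By \eqref{e:UI}, the integral of $F$ over the complement of $\Omega$ tends to zero. Consider the image of $F\,d\gamma$ under the map
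$$x\mapsto(y,z)=\big(q(x),q(U(x))\big)\in\R^m\times\R^m.$$
These measures are tight, by \eqref{e:UI} and because $hD\leq6$. Let $\pi$ be their limit, and let $\mu$ and $\nu$ be its first and second marginals. Thus $\mu$ and $\nu$ are the limits of the images of $F\,d\gamma$ and $D\,d\gamma$ under $q$. Both have mass $\beta_*$.

We have $q(-x)=Jq(x)$, where $J$ is the diagonal matrix with entries $(-1)^{d_j}$. By \eqref{e:bal}, the sum of $\nu$ and its image under $J$ is $2\beta_*\gamma_m$. For $\lambda\in\R^m$ set
$$e_\lambda(y)=e^{\la\lambda,y\ra-|\lambda|^2/2},\qquad\Phi(\lambda)=\int e_\lambda\,d\mu,\qquad\Psi(\lambda)=\int e_\lambda\,d\nu.$$
The assumption on the brightness has now become
\begin{equation}\label{e:bright}
\Psi(\lambda)+\Psi(J\lambda)=2\beta_*.
\end{equation}
The assumption on the width takes the following form.

\begin{Lemma}\label{L:width}
For every $\lambda\in\R^m$ we have $\Phi(\lambda)\Phi(J\lambda)\leq1$. In particular, $\Phi$ is finite, and hence smooth, on $\R^m$.
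\end{Lemma}

\begin{proof}
Fix $L>1$. Let $\phi=\la\lambda,q\ra$, let $\phi_L$ be the truncation of $\phi$ to $[-L,L]$, and let $E=\Omega\cap\{|\phi|\leq L\}$. Define
$$g_1(x)=\min(F(x),L)\,e^{\phi(x)}1_E(x),\qquad g_2(x)=\min(F(-x),L)\,e^{\phi(x)}1_E(x),$$
and $g_3=e^{\phi_L}$. We claim that, uniformly in $x$ and $x'$,
\begin{equation}\label{e:hyp}
g_1(x)g_2(x')\leq(1+o(1))\,e^{|x-x'|^2/4}g_3\Big(\frac{x+x'}2\Big)^2.
\end{equation}
We may assume that $x,x'\in E$. Since $g_1,g_2\leq Le^L$ and $g_3\geq e^{-L}$, we may also assume that $e^{|x-x'|^2/4}\leq L^2e^{4L}$. Then $|x-x'|$ is bounded, while $|x||x'|=(1+o(1))n$. So Lemma~\ref{L:lift}(3) gives
$$F(x)F(-x')\leq(1+o(1))\,e^{|x-x'|^2/4}.$$
By Lemma~\ref{L:regular}, the value of $\phi$ at $(x+x')/2$ is $\frac12(\phi(x)+\phi(x'))+o(1)$. The same holds for the value of $\phi_L$, because $\frac12(\phi(x)+\phi(x'))\in[-L,L]$. This proves \eqref{e:hyp}, and by \eqref{e:PL}
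$$\lim\int g_1\,d\gamma\cdot\lim\int g_2\,d\gamma\leq\Big(\lim\int g_3\,d\gamma\Big)^2.$$

Let $L\to\infty$. By Lemma~\ref{L:regular} the right side tends to $e^{|\lambda|^2}$. For any continuous compactly supported $\psi\colon\R^m\to[0,1]$, it follows from \eqref{e:UI} that
$$\liminf_{L\to\infty}\ \lim\int g_1\,d\gamma\geq\int\psi(y)e^{\la\lambda,y\ra}\,d\mu(y).$$
Hence the left side here is at least $e^{|\lambda|^2/2}\Phi(\lambda)$. After the substitution $x\mapsto-x$, the same argument for $g_2$ gives $e^{|\lambda|^2/2}\Phi(J\lambda)$. This proves the inequality. Both of its factors are positive, so both are finite.
\end{proof}

The two marginals are linked by the mean displacement of the transport.

\begin{Lemma}\label{L:jensen}
For every $\lambda\in\R^m$,
$$\log\Psi(\lambda)\geq\log\Phi(\lambda)-\sum_{j=1}^md_j\lambda_j\,\partial_j\log\Phi(\lambda).$$
\end{Lemma}

\begin{proof}
We first show that for $\psi\in C_c^\infty(\R^m)$
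\begin{equation}\label{e:displ}
\int\psi(y)(y_j-z_j)\,d\pi=d_j\int(y_j\psi-\partial_j\psi)\,d\mu.
\end{equation}
Let $\chi(x)=(1-\operatorname{dist}(x,\Omega))_+$. By Lemma~\ref{L:regular}, the gradients $\nabla q_i$ are uniformly bounded on the support of $\chi$. Apply \eqref{e:ibp} to $q_j$ and $g=\chi\,\psi(q)F$. This gives
\begin{multline*}
\int\chi\,\psi(q)\la\nabla q_j,\zeta\ra F\,d\gamma=-\int\psi(q)\la\nabla q_j,\nabla\chi\ra F\,d\gamma\\
+\int\chi\Big(d_jq_j\psi(q)-\sum_i\partial_i\psi(q)\la\nabla q_i,\nabla q_j\ra\Big)F\,d\gamma.
\end{multline*}
On the right the functions multiplying $F$ are uniformly bounded, so only the integrals over $\Omega$ matter in the limit. On $\Omega$ we have $\chi=1$, and $\nabla\chi=0$ almost everywhere. Hence the right side tends to the right side of \eqref{e:displ}.

For the left side, fix $L$. On $\Omega\cap\{|\zeta|\leq L\}$ we have $|x-U(x)-\zeta(x)|=o(1)$ by Lemma~\ref{L:lift}(2). By Lemma~\ref{L:regular}, on this set
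$$q_j(x)-q_j(U(x))=\la\nabla q_j(x),\zeta(x)\ra+o(1).$$
The complement of this set has measure at most $C/L^2+o(1)$ with respect to $F\,d\gamma$. Therefore the difference of the two functions
$$\chi\,\psi(q)\la\nabla q_j,\zeta\ra\quad\text{and}\quad\psi(q)\,(q_j-q_j\circ U)$$
tends to zero in measure. Both are bounded in $L^2(F\,d\gamma)$: the first by Lemma~\ref{L:lift}(1), and the second because $\psi$ has compact support and
$$\int(q_j\circ U)^2F\,d\gamma=\int q_j^2\,hD\,d\gamma\leq C.$$
So their integrals have the same limit, and this limit is the left side of \eqref{e:displ}.

By \eqref{e:bright} and Lemma~\ref{L:width}, both marginals of $\pi$ have exponential moments of all orders. Using cutoff functions we may therefore take $\psi=e_\lambda$ in \eqref{e:displ}, and we obtain
$$\int e_\lambda(y)(y_j-z_j)\,d\pi=d_j\int(y_j-\lambda_j)e_\lambda\,d\mu=d_j\,\partial_j\Phi(\lambda).$$
Finally,
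$$\frac{\Psi(\lambda)}{\Phi(\lambda)}=\int e^{-\la\lambda,y-z\ra}\,\frac{e_\lambda(y)\,d\pi}{\Phi(\lambda)}.$$
The lemma follows from Jensen's inequality for the probability measure $e_\lambda(y)\,d\pi/\Phi(\lambda)$.
\end{proof}

These three relations determine $\mu$ and $\nu$.

\begin{Prop}\label{P:rigid}
We have $\nu=\beta_*\gamma_m$. Moreover, $d\mu=\beta_*e_a\,d\gamma_m$ for some $a\in\R^m$ such that $a_j=0$ whenever $d_j>1$.
\end{Prop}

\begin{proof}
Fix $\lambda\in\R^m$ and put $\lambda(t)=(t^{d_1}\lambda_1,\dots,t^{d_m}\lambda_m)$ for $t\in\R$, so that $\lambda(-t)=J\lambda(t)$. Let
$$H(t)=\log\frac{\Phi(\lambda(t))}{\beta_*},\qquad G(t)=H(t)+H(-t).$$
Then $H(0)=0$, and Lemma~\ref{L:jensen} says that
\begin{equation}\label{e:ode}
H(t)-tH'(t)\leq\log\frac{\Psi(\lambda(t))}{\beta_*}.
\end{equation}
Add these inequalities for $t$ and $-t$. By \eqref{e:bright} and the inequality between the arithmetic and geometric means,
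\begin{equation}\label{e:ode2}
G(t)-tG'(t)\leq\log\frac{\Psi(\lambda(t))\Psi(\lambda(-t))}{\beta_*^2}\leq0.
\end{equation}
Thus $G(t)/t$ is non-decreasing on $(0,\infty)$. It tends to zero as $t\to0$, because $G$ is smooth and even and $G(0)=0$. By Lemma~\ref{L:width} we have $G\leq-2\log\beta_*$, so the limit of $G(t)/t$ at infinity is at most zero. Hence $G$ vanishes identically.

It follows that equality holds throughout \eqref{e:ode2}, and hence in \eqref{e:ode}. Equality of the two means gives $\Psi(\lambda(t))=\beta_*$. Then $H=tH'$, so $H(1)=H'(0)$. In other words,
$$\Psi(\lambda)=\beta_*,\qquad\Phi(\lambda)=\beta_*e^{\la a,\lambda\ra},$$
where $a_j=\partial_j\log\Phi(0)$ if $d_j=1$, and $a_j=0$ otherwise. Since $\lambda$ was arbitrary, the proposition follows from the uniqueness of the Laplace transform.
\end{proof}

A body of constant width $2$ and constant brightness is $0$-balanced, so Theorem~\ref{T:main} is a special case of the following statement.

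\begin{Th}\label{T:robust}
For every $\eps>0$ there are $\delta>0$ and $n_0$ such that every $\delta$-balanced body $K\subset\R^n$, $n\geq n_0$, satisfies $\beta\geq1-\eps$ and $V_n(K\triangle(B+p))\leq\eps\kappa_n$ for some $p\in\R^n$.
\end{Th}

\begin{proof}
Suppose this fails for some $\eps\in(0,1)$. Then along an infinite set of dimensions there are $\delta_n$-balanced bodies, with $\delta_n\to0$, each of which violates one of the two conclusions. We apply the preceding results to this sequence.

By Proposition~\ref{P:rigid} and hypercontractivity, for every regular system $q$ and every polynomial $P$,
$$\lim\int\rho\,P(q)\,d\gamma=\frac1{\beta_*}\int P\,d\nu-\int P\,d\gamma_m=0.$$
Since $|\rho|\leq2$, Lemma~\ref{L:generate} shows that $\int\rho g\,d\gamma\to0$ for every $L^2$-bounded sequence $g$ of polynomials of bounded degree. By \eqref{e:apriori},
$$\|nf\|_2\leq C,\qquad\|\nabla(nf)\|_2^2=\frac{n^2}{n-2}\int|\nabla f|^2d\sigma\leq C.$$
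Taking $g=\Pi_d(nf)$ and using \eqref{e:tail}, we get $\lim n|\int f\rho\,d\sigma|\leq Cd^{-1/2}$ for every $d$. So this limit is zero, and \eqref{e:corr} gives $\beta_*=1$.

We turn to the second conclusion. Let $\eta=\eps/7$. By Lemma~\ref{L:lift}(1) the sequence $\sqrt F$ is bounded in $W^{1,2}(\gamma)$. By \eqref{e:tail} and Lemma~\ref{L:generate} there are a regular system $q$ and a polynomial $P$ with $\lim\|\sqrt F-P(q)\|_2\leq\eta$. Since $\|\sqrt F\|_2\leq1$, it follows that
$$\lim\|F-P(q)^2\|_1\leq3\eta.$$
Let $a$ be the vector which Proposition~\ref{P:rigid} provides for this system. Testing the last inequality against bounded continuous functions of $q$, we find $\int|e_a-P^2|\,d\gamma_m\leq3\eta$.

Only linear functions occur in $\la a,q\ra$. Thus $\la a,q(x)\ra=\la\xi,x\ra$ for vectors $\xi\in\R^n$ with $|\xi|\to|a|$. In particular $e_a(q)$ is bounded in $L^2$, as is $P(q)^2$. By Lemma~\ref{L:regular}, $\lim\|e_a(q)-P(q)^2\|_1\leq3\eta$. Writing $F_0(x)=e^{\la\xi,x\ra-|\xi|^2/2}$, we conclude that
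$$\lim\|F-F_0\|_1\leq6\eta.$$

Put $p=\xi/\sqrt n$. The radial function of $B+p$ is
$$r_1(\theta)=\la p,\theta\ra+\sqrt{1-|p|^2+\la p,\theta\ra^2}.$$
Let $F_1(x)=r_1(x/|x|)^n$. Under $\gamma$ the variables $\la\xi,x\ra$ are tight and $|x|/\sqrt n\to1$ in probability. Expanding the logarithm of $r_1$, we see that $F_1-F_0\to0$ in probability. Both functions have integral $1$, and $F_0$ is bounded in $L^2$. Hence $\|F_1-F_0\|_1=2\int(F_0-F_1)_+\,d\gamma\to0$, and
$$\lim\frac{V_n(K\triangle(B+p))}{\kappa_n}=\lim\|F-F_1\|_1\leq6\eta<\eps.$$
Together with $\beta_*=1$, this shows that some bodies of the sequence satisfy both conclusions, a contradiction.
\end{proof}

\begin{Rem}\label{R:last}
The proof gives no explicit value of $n_0$. It also leaves open whether a non-spherical body of constant width and constant brightness can lie very close to a ball. In large dimensions this is now the only possible kind of counterexample. In $\R^4$ the problem is local for a simpler reason. There $D(u)+D(-u)=2+(\tr A)^2-|A|^2$, so if $1+f$ is the support function of a counterexample, then so is $1+tf$ for every $0<t\leq1$.
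\end{Rem}

\end{document}
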